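\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,times}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ptwo}{\mathcal{P}_2}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\FI}{\mathsf{FI}}
\newcommand{\DG}{\mathsf{DG}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Law}{\mathsf{Law}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bZ}{\mathbf{Z}}

\title{A Simpler Proof of the Convergence of\\ Min-Max Langevin Dynamics and Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai, Mitra, Wang, and Wibisono proved convergence guarantees for the min-max Langevin
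method in entropy-regularized, strongly convex-strongly concave zero-sum games: for the
mean-field dynamics, the finite-particle dynamics, and the discrete-time algorithm.
We give short proofs of all three, with the same or better constants.
For the algorithm, we split the Gaussian noise of a step into two halves and apply Bayes'
rule. This controls both the Wasserstein distance and the KL divergence, without
stochastic calculus or Fokker-Planck equations.
The guarantee for the particle dynamics is the limit of this result as the step size vanishes.
For the mean-field dynamics, we obtain the decay of Fisher information from Wasserstein
contraction, without differentiating the Fisher information.
Changing one parameter in the proof also removes a factor of the condition number from the
particle and iteration complexities.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
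\section{Introduction}

In a zero-sum game with continuous actions, a mixed strategy is a probability distribution,
so computing a mixed equilibrium is a min-max problem over distributions.
When the payoff is regularized by entropy, the natural method is for each player to run the
Langevin dynamics against the current strategy of the opponent.
\citet{WC24} asked whether this method converges.

\citet{CMWW} treat the case of a smooth, strongly convex-strongly concave payoff on $\R^d$.
Their three main theorems cover the mean-field dynamics, its particle approximation, and the
time discretization of the latter.
The first rests on a long computation of the time derivative of a relative Fisher information.
The other two use twelve lemmas, including a Fokker-Planck equation for the interpolated
algorithm and estimates of the drift under an arbitrary law of the particles.
The statements, however, look just like those for gradient descent-ascent, whose analysis is short.
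This suggests the question:

\begin{center}\itshape
Can the three theorems be derived directly from the monotonicity of the drift,\\
with no loss in rates or constants?
\end{center}

We show that they can. The finite-particle theorems need four short lemmas, and all errors
are evaluated at equilibrium, where the particles are independent.
We use no result of \citet{CMWW}. The textbook facts we rely on are stated in
Section~\ref{sec:facts}; none of them concerns games or interacting particles.

\paragraph{Related work}
For the mean-field dynamics, Wasserstein contraction and decay of the dissipation are also
proved by \citet{CHMR24}.
\citet{CHMR25} extend this to monotone multispecies flows, and observe that monotonicity lifts
from points to distributions, as in our Lemma~\ref{lem:lift}.
\citet{CHS26} develop a general metric theory of such flows through evolution variational
inequalities.
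That a contracting semigroup has decreasing speed is a classical principle
\citep{Brezis,AGS}. Our mean-field proof is an application of it, and we claim no novelty for
the principle.
Without convexity, see \citet{WC26} and \citet{SSMC26} for local convergence, and
\citet{MP26} for oscillating solutions.

For the finite-particle theorems, the only earlier proof we know is that of \citet{CMWW},
which uses the interpolation method of \citet{VW19}.
We keep their plan of proving a Wasserstein bound first, and their variance estimate at
equilibrium, which is standard in propagation of chaos \citep{Sznitman}.
We borrow two further ideas.
The posterior kernel in Lemma~\ref{lem:gauss} is the backward step of the proximal sampler
\citep{LST21,CCSW22}; we use it only as a comparison device.
Moving the starting point of a step along a coupling before applying the chain rule for KL
divergence is the shifted composition idea of \citet{AC23,AC24}.
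Displacement convexity was used to analyze Langevin algorithms by \citet{CB18} and \citet{DMM19}.
Our contribution is Lemma~\ref{lem:gauss} and the way it combines with these ideas.

\subsection{Problem Setting}

Fix a payoff $V\colon\R^d\times\R^d\to\R$ and a regularization parameter $\tau>0$.
With $H(\rho)=-\E_\rho[\log\rho]$, the game is
\begin{equation}\label{eq:game}
\min_{\rho^X}\,\max_{\rho^Y}\;\F_\tau(\rho^X,\rho^Y),\qquad
\F_\tau(\rho^X,\rho^Y):=\E_{\rho^X\otimes\rho^Y}[V]-\tau H(\rho^X)+\tau H(\rho^Y),
\end{equation}
over densities on $\R^d$ with finite second moment and finite entropy.
We identify a pair of strategies with $\rho=\rho^X\otimes\rho^Y$. Its \emph{duality gap} is
\[
\DG(\rho):=\sup_{\mu}\F_\tau(\rho^X,\mu)-\inf_{\mu}\F_\tau(\mu,\rho^Y)\ge0,
\]
and it is an \emph{equilibrium} if $\DG(\rho)=0$.
For any law $\rho$ on $\R^{2d}$ with finite second moment and marginals $\rho^X,\rho^Y$, define
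\[
b_\rho(x,y):=\Big(-\E_{Y\sim\rho^Y}[\nabla_xV(x,Y)],\;\E_{X\sim\rho^X}[\nabla_yV(X,y)]\Big).
\]
Below, $W_t$ is a standard Brownian motion of the appropriate dimension, independent of the
initial condition.

\paragraph{(1) The mean-field dynamics:}
In $\R^{2d}$, the two players follow
\begin{equation}\label{eq:mf}
dZ_t=b_{\bar\rho_t}(Z_t)\,dt+\sqrt{2\tau}\,dW_t,\qquad \bar\rho_t=\Law(Z_t).
\end{equation}
If $\bar\rho_0$ is a product, so is $\bar\rho_t$, since the two components solve separate
equations with independent noises.

\begin{framed}\noindent
\textbf{Main Result 1:} The relative Fisher information to the best response and the duality
gap decay at rate $e^{-2\alpha t}$, where $\alpha$ is the strong convexity constant;
see Theorem~\ref{thm:mf}.
\end{framed}

\paragraph{(2) The particle dynamics:}
For $\bz=(z^1,\dots,z^N)\in\R^{2dN}$ with $z^i=(x^i,y^i)$, let $b(\bz)\in\R^{2dN}$ have the blocks
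\[
b(\bz)^i:=\Big(-\frac1N\sum_{j=1}^N\nabla_xV(x^i,y^j),\;\frac1N\sum_{j=1}^N\nabla_yV(x^j,y^i)\Big).
\]
The particles follow
\begin{equation}\label{eq:dyn}
d\bZ_t=b(\bZ_t)\,dt+\sqrt{2\tau}\,dW_t,\qquad \rho_t=\Law(\bZ_t).
\end{equation}

\begin{framed}\noindent
\textbf{Main Result 2:} The law $\rho_t$ approaches $N$ independent copies of the equilibrium
exponentially fast, up to a bias that does not depend on $N$; see Theorem~\ref{thm:dyn}.
\end{framed}

\paragraph{(3) The particle algorithm:}
With step size $\eta>0$ and fresh independent noises $\xi_k\sim\N(0,I)$,
\begin{equation}\label{eq:alg}
\bz_{k+1}=\bz_k+\eta\,b(\bz_k)+\sqrt{2\tau\eta}\,\xi_k,\qquad \rho^\eta_k=\Law(\bz_k).
\end{equation}

\begin{framed}\noindent
\textbf{Main Result 3:} The same holds for $\rho_k^\eta$, with an extra bias proportional to
$\eta dN$; see Theorem~\ref{thm:alg}.
\end{framed}

These correspond to Main Results 1, 2, and 3 of \citet{CMWW}.

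\paragraph{Organization:}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:eq} describes the equilibrium.
Sections~\ref{sec:mf}, \ref{sec:dyn}, and~\ref{sec:alg} state the three results and explain
their proofs, which are given in full in the appendix. Section~\ref{sec:disc} concludes.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Standard Facts}\label{sec:facts}

We write $|\cdot|$ for the Euclidean norm and $\|U\|=\E[|U|^2]^{1/2}$ for the $L^2$ norm of a
random vector.
The laws with finite second moment form a complete metric space $\Ptwo$ under the Wasserstein
distance $W_2$, and $W_2^2$ is jointly convex.
The KL divergence is $\KL(\rho\,\|\,\nu)=\E_\rho[\log\frac\rho\nu]$.
It is jointly convex and weakly lower semicontinuous, and it satisfies the chain rule and the
data processing inequality.
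The relative Fisher information is $\FI(\rho\,\|\,\nu)=\E_\rho[|\nabla\log\frac\rho\nu|^2]$;
it is $+\infty$ unless $\rho$ has a density with respect to $\nu$ in $W^{1,1}_{\rm loc}$.
A random vector inside $\KL$ or $W_2$ stands for its law.

A density $\nu$ is \emph{$\beta$-strongly log-concave} ($\beta$-SLC) if $-\log\nu$ is
$\beta$-strongly convex. For such $\nu$, with $\beta>0$, we use the following facts.

\begin{itemize}
\item[(F1)] \emph{Talagrand and log-Sobolev inequalities} \citep{BE85,OV00}. For all $\rho\in\Ptwo$,
\[
\tfrac\beta2\,W_2(\rho,\nu)^2\le\KL(\rho\,\|\,\nu)\le\tfrac1{2\beta}\,\FI(\rho\,\|\,\nu).
\]

\item[(F2)] \emph{Displacement convexity} (\citealp{McCann}; \citealp[Theorem~9.4.10]{AGS}).
If $(Z,\bar Z)$ is an optimal coupling of $\rho\in\Ptwo$ and $\nu$, then for $\lambda\in[0,1)$,
\[
\KL\big((1-\lambda)Z+\lambda\bar Z\,\|\,\nu\big)\le(1-\lambda)\,\KL(\rho\,\|\,\nu).
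\]

\item[(F3)] \emph{Langevin dynamics with a fixed target}
\citep[Theorems~2.4.9 and~10.4.9, and Section~11.2]{AGS}.
Suppose $\nabla\log\nu$ is Lipschitz. Let $F=\tau\KL(\cdot\,\|\,\nu)$, and let $\mu_s$ be the
law at time $s$ of $dZ_s=\tau\nabla\log\nu(Z_s)\,ds+\sqrt{2\tau}\,dW_s$ started from
$\mu\in\Ptwo$. For every $\omega\in\Ptwo$ with $F(\omega)<\infty$,
\begin{equation}\label{eq:evi}
\tfrac12W_2(\mu_s,\omega)^2-\tfrac12W_2(\mu,\omega)^2\le\int_0^s\big(F(\omega)-F(\mu_u)\big)\,du.
\end{equation}
Moreover, $\tau\sqrt{\FI(\mu\,\|\,\nu)}$ is the least $g\in[0,\infty]$ such that, for all such
$\omega\neq\mu$,
\begin{equation}\label{eq:slope}
F(\mu)-F(\omega)\le g\,W_2(\mu,\omega).
\end{equation}
\end{itemize}

We need (F3) only for the mean-field dynamics and the existence of the equilibrium.
We also use two basic facts on equations with Lipschitz drift, additive noise, and
square-integrable initial condition.
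They are well posed, also in the mean-field case \citep{Sznitman}.
For ordinary SDEs, the Euler scheme converges in $L^2$ at each fixed time
\citep[Section~10.2]{KP}.

\subsection{Assumptions}

The following is in force throughout. It is the assumption of \citet{CMWW}, with two
derivatives in place of four.

\begin{assumption}\label{as}
The payoff $V$ is twice continuously differentiable, and for some $0<\alpha\le L<\infty$,
\[
\nabla^2_{xx}V\succeq\alpha I,\qquad -\nabla^2_{yy}V\succeq\alpha I,\qquad
\|\nabla^2V\|_{\rm op}\le L\qquad\text{on }\R^{2d}.
\]
\end{assumption}

We write $\kappa=L/\alpha$ for the condition number.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Equilibrium Distribution and the Duality Gap}\label{sec:eq}

The \emph{best response} to $\rho\in\Ptwo(\R^{2d})$ is the product density
\[
\Phi(\rho)(x,y)\propto\exp\Big(-\tfrac1\tau\E_{\rho^Y}[V(x,Y)]+\tfrac1\tau\E_{\rho^X}[V(X,y)]\Big).
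\]
Thus $b_\rho=\tau\nabla\log\Phi(\rho)$.
By Assumption~\ref{as}, the Jacobian of $b_\rho$ is symmetric with eigenvalues in $[-L,-\alpha]$.
So $b_\rho$ is $L$-Lipschitz and $\Phi(\rho)$ is $(\alpha/\tau)$-SLC.
The next lemma is known; we prove it in Appendix~\ref{app:eq} for completeness.

\begin{lemma}\label{lem:eq}
The game~\eqref{eq:game} has a unique equilibrium $\bar\nu=\bar\nu^X\otimes\bar\nu^Y$, and
$\bar\nu=\Phi(\bar\nu)$. For every product $\rho\in\Ptwo(\R^{2d})$,
\[
\tau\KL(\rho\,\|\,\bar\nu)\le\DG(\rho)=\tau\KL(\rho\,\|\,\Phi(\rho)).
\]
\end{lemma}

For the particle systems, we set
\[
\pi:=\bar\nu^{\otimes N},\qquad \bar b:=\tau\nabla\log\pi,\qquad
\sigma^2:=\Var(\bar\nu)=\E_{\bar\nu}\big[|Z-\E_{\bar\nu}Z|^2\big].
\]
The $i$-th block of $\bar b(\bz)$ is $b_{\bar\nu}(z^i)$. Hence $\bar b$ is $L$-Lipschitz and
$\pi$ is $(\alpha/\tau)$-SLC.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
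\section{Analysis of the Mean-Field Dynamics}\label{sec:mf}

\begin{theorem}\label{thm:mf}
Let $\bar\rho_t$ follow~\eqref{eq:mf} from a product $\bar\rho_0\in\Ptwo(\R^{2d})$, and let
$\bar\nu_t=\Phi(\bar\rho_t)$. For all $t\ge0$,
\begin{align*}
\FI(\bar\rho_t\,\|\,\bar\nu_t)&\le e^{-2\alpha t}\,\FI(\bar\rho_0\,\|\,\bar\nu_0),\\
\DG(\bar\rho_t)=\tau\KL(\bar\rho_t\,\|\,\bar\nu_t)&\le
e^{-2\alpha t}\,\frac{\tau^2}{2\alpha}\,\FI(\bar\rho_0\,\|\,\bar\nu_0).
\end{align*}
\end{theorem}

By Lemma~\ref{lem:eq} and (F1), the last bound also controls
$\tau\KL(\bar\rho_t\,\|\,\bar\nu)$ and $\frac\alpha2W_2(\bar\rho_t,\bar\nu)^2$.

The proof, in Appendix~\ref{app:mf}, compares the solution with its own time shift.
Contraction gives $W_2(\bar\rho_{t+s},\bar\rho_t)\le e^{-\alpha t}W_2(\bar\rho_s,\bar\rho_0)$.
After dividing by $s$ and letting $s\downarrow0$, each side becomes the square root of a Fisher
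information, up to the factor $\tau$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Analysis of the Finite-Particle Dynamics}\label{sec:dyn}

\begin{theorem}\label{thm:dyn}
Let $\rho_t$ follow~\eqref{eq:dyn} from $\rho_0\in\Ptwo(\R^{2dN})$. For all $t\ge0$,
\begin{align*}
W_2(\rho_t,\pi)^2&\le e^{-\frac32\alpha t}\,W_2(\rho_0,\pi)^2+\frac{2L^2}{\alpha^2}\,\sigma^2,\\
\KL(\rho_t\,\|\,\pi)&\le e^{-\alpha t}\Big(\KL(\rho_0\,\|\,\pi)+\frac{2L^2}{\alpha\tau}W_2(\rho_0,\pi)^2\Big)
+\frac{4L^4}{\alpha^3\tau}\,\sigma^2.
\end{align*}
\end{theorem}

These are exactly the constants of \citet{CMWW}.
No separate analysis is needed: the theorem is the limit $\eta\to0$ of Theorem~\ref{thm:alg}
below; see Appendix~\ref{app:dyn}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Analysis of the Discrete-Time Algorithm}\label{sec:alg}

\subsection{Biased Convergence to the Equilibrium}

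\begin{theorem}\label{thm:alg}
Let $\rho^\eta_k$ follow~\eqref{eq:alg} from $\rho_0^\eta\in\Ptwo(\R^{2dN})$ with
$0<\eta\le\frac{\alpha}{8L^2}$. Put
\[
w_k:=W_2(\rho_k^\eta,\pi),\qquad K_k:=\KL(\rho_k^\eta\,\|\,\pi),\qquad
\Delta:=(1+\eta L)\,\sigma+3\sqrt{\tau\eta dN}.
\]
For all $k\ge0$,
\begin{align}
w_k^2&\le e^{-\frac32\alpha\eta k}\,w_0^2+\frac{2L^2}{\alpha^2}\,\Delta^2,\label{eq:W}\\
K_k&\le e^{-\alpha\eta k}\Big(K_0+\frac{2L^2}{\alpha\tau}\,w_0^2\Big)+\frac{4L^4}{\alpha^3\tau}\,\Delta^2.\label{eq:K}
\end{align}
\end{theorem}

Since $\eta L\le\frac18$, we have $\Delta^2\le3\sigma^2+18\tau\eta dN$.
So Theorem~\ref{thm:alg} implies the theorem of \citet{CMWW} term by term:

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c}
 & \citet{CMWW} & Theorem~\ref{thm:alg}\\\hline
largest step size & $\alpha/(64L^2)$ & $\alpha/(8L^2)$\\
rates for $w_k^2$ and $K_k$ & $e^{-\frac32\alpha\eta k}$, $e^{-\alpha\eta k}$ & the same\\
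bias in $w_k^2$ & $\frac{L^2}{\alpha^2}(8\sigma^2+512\tau\eta dN)$ & $\frac{L^2}{\alpha^2}(6\sigma^2+36\tau\eta dN)$\\
weight of $w_0^2$ in $K_k$ & $9L^2/(\alpha\tau)$ & $2L^2/(\alpha\tau)$\\
bias in $K_k$ & $\frac{L^4}{\alpha^3\tau}(45\sigma^2+2475\tau\eta dN)$ & $\frac{L^4}{\alpha^3\tau}(12\sigma^2+72\tau\eta dN)$
\end{tabular}
\end{center}

The proof rests on the following inequality for a single Gaussian step.
It allows an arbitrary velocity $U$, and charges only for the mismatch between $U$ and the score
of $\pi$ at the endpoint.

\begin{lemma}[One Gaussian step]\label{lem:gauss}
Let $A,U$ be square-integrable random vectors in $\R^{2dN}$ with any joint law, and let
$\xi\sim\N(0,I)$ be independent of $(A,U)$. Set
\[
A^+:=A+\eta U+\sqrt{2\tau\eta}\,\xi,\qquad r:=\|U-\bar b(A^+)\|.
\]
Then:
\begin{enumerate}
\item[(i)] $\KL(A^+\,\|\,\pi)\le\KL(A\,\|\,\pi)+\frac{\eta}{2\tau}\,r^2$.
\item[(ii)] If $A\sim\pi$, then $W_2(A^+,\pi)\le\eta\,r$.
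\end{enumerate}
\end{lemma}

Part (ii) bounds the error of one step started at equilibrium, which gives~\eqref{eq:W}.
For~\eqref{eq:K}, we view a step of the algorithm as starting from a point $A$ slightly closer
to $\pi$, with a velocity $U$ that makes up the difference.
Then (F2) supplies the contraction, and part (i) bounds its cost.
We prove Lemma~\ref{lem:gauss} in Appendix~\ref{app:gauss} and Theorem~\ref{thm:alg} in
Appendix~\ref{app:alg}.

\subsection{The Average Particle and the Iteration Complexity}

Moving $A$ further toward $\pi$ saves a factor $\kappa$.
This is not needed for the three main results.
Let $\rho_k^{\rm avg}$ be the law of $z_k^I$, where $I$ is an independent uniform index.

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{thm:alg},
\begin{equation}\label{eq:K2}
N\,\KL(\rho_k^{\rm avg}\,\|\,\bar\nu)\le K_k\le
e^{-\alpha\eta k}\Big(K_0+\frac{9L}{\tau}\,w_0^2\Big)+\frac{45L^3}{4\alpha^2\tau}\,\Delta^2.
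\end{equation}
In particular, let $0<\varepsilon\le1$ and $\rho_0^\eta=\mu^{\otimes N}$ with
$\KL(\mu\,\|\,\bar\nu)\le C$. Then $\KL(\rho_k^{\rm avg}\,\|\,\bar\nu)\le\varepsilon$ when
\[
\eta=\frac{\varepsilon}{609\,\alpha d\kappa^3},\qquad N\ge\frac{204\,d\kappa^3}{\varepsilon},\qquad
k\ge\frac{609\,d\kappa^3}{\varepsilon}\log\frac{57\kappa C}{\varepsilon}.
\]
\end{corollary}

The corresponding bounds of \citet{CMWW} on $N$ and $k$ scale as $d\kappa^4/\varepsilon$, up to
the logarithm. The proof is in Appendix~\ref{app:cor}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion}\label{sec:disc}

The proof of Theorem~\ref{thm:alg} uses little of the game.
It needs a strongly log-concave target with Lipschitz score, a Lipschitz drift $b$ with $-b$
strongly monotone, and a bound on $b-\bar b$ under the target.

In particular, we do not need the lemma of \citet{CMWW} that compares $b$ and $\bar b$ under an
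arbitrary law. Its proof discards cross terms that would vanish if certain coupled copies of the
equilibrium kept their law conditionally on the particles.
We could not justify that step, since an optimal coupling makes these copies functions of the
particles. The present argument shows that their theorems hold regardless.

Our method does not give their exact identity for the derivative of the Fisher information,
which is an intermediate step in their proof.
Like theirs, it depends on strong convexity-concavity, and it says nothing about general payoffs.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Monotonicity of the Drifts}

One lemma covers both the mean-field drift and the particle drift.

\begin{lemma}\label{lem:lift}
Let $\Omega$ be a probability space. For $Z\in L^2(\Omega;\R^{2d})$, put $B(Z):=b_{\Law(Z)}(Z)$. Then
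\[
\E\langle B(Z)-B(Z'),Z-Z'\rangle\le-\alpha\|Z-Z'\|^2,\qquad \|B(Z)-B(Z')\|\le L\|Z-Z'\|.
\]
Consequently, for all $\bz,\bz'\in\R^{2dN}$ and $s,t\ge0$,
\begin{equation}\label{eq:quad}
\big|s(\bz-\bz')+t\,(b(\bz)-b(\bz'))\big|^2\le(s^2-2st\alpha+t^2L^2)\,|\bz-\bz'|^2.
\end{equation}
\end{lemma}

\begin{proof}
The field $G=(-\nabla_xV,\nabla_yV)$ is $L$-Lipschitz. The symmetric part of its Jacobian is
$\mathrm{diag}(-\nabla^2_{xx}V,\nabla^2_{yy}V)\preceq-\alpha I$.
So $G$ satisfies both inequalities pointwise.

For $Z=(X,Y)$, define $JZ(\omega,\omega')=(X(\omega),Y(\omega'))$.
This is a linear isometry from $L^2(\Omega)$ into $L^2(\Omega\times\Omega)$.
Its adjoint averages the first component over $\omega'$ and the second over $\omega$.
Hence $B(Z)=J^*G(JZ)$, and $B$ inherits both inequalities from $G$.

Finally, take $\Omega=\{1,\dots,N\}$ with the uniform measure.
Then $\bz$ is the random variable $i\mapsto z^i$, we have $B(\bz)=b(\bz)$, and
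$\|\bz\|^2=|\bz|^2/N$. Expanding the square gives~\eqref{eq:quad}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs for the Mean-Field Dynamics}

\subsection{Contraction and Speed}

Equation~\eqref{eq:mf} reads $dZ_t=B(Z_t)\,dt+\sqrt{2\tau}\,dW_t$, with $B$ Lipschitz on $L^2$.
Let $S_t\bar\rho_0=\bar\rho_t$ be its solution semigroup on $\Ptwo(\R^{2d})$.
Run two solutions with the same Brownian motion from an optimal coupling of $\rho$ and $\rho'$.
Lemma~\ref{lem:lift} gives $\frac{d}{dt}\|Z_t-Z_t'\|^2\le-2\alpha\|Z_t-Z_t'\|^2$, and so
\begin{equation}\label{eq:contr}
W_2(S_t\rho,S_t\rho')\le e^{-\alpha t}\,W_2(\rho,\rho').
\end{equation}

\begin{lemma}\label{lem:speed}
For every $\rho\in\Ptwo(\R^{2d})$, in $[0,\infty]$,
\[
\lim_{s\downarrow0}\frac{W_2(S_s\rho,\rho)}{s}=\tau\sqrt{\FI(\rho\,\|\,\Phi(\rho))}.
\]
\end{lemma}

\begin{proof}
Let $Z_s$ solve~\eqref{eq:mf} with $Z_0\sim\rho$.
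Let $Z_s'\sim\mu_s$ solve the equation with the frozen drift $b_\rho=\tau\nabla\log\Phi(\rho)$,
with the same starting point and Brownian motion.
As $u\downarrow0$, both $B(Z_u)$ and $b_\rho(Z_u')$ tend to $b_\rho(Z_0)$ in $L^2$, since $B$ and
$b_\rho$ are Lipschitz. Therefore
\[
W_2(S_s\rho,\mu_s)\le\int_0^s\|B(Z_u)-b_\rho(Z_u')\|\,du=o(s).
\]
It remains to show that $w(s):=W_2(\mu_s,\rho)$ satisfies
$w(s)/s\to g:=\tau\sqrt{\FI(\rho\,\|\,\Phi(\rho))}$.
This is the standard formula for the speed of a gradient flow. We derive it from (F3), with
$\nu=\Phi(\rho)$ and $\mu=\rho$.

If $g<\infty$, then $F(\rho)<\infty$, and~\eqref{eq:evi} with $\omega=\rho$ together
with~\eqref{eq:slope} gives $w(s)^2\le2g\int_0^sw$.
For $\epsilon>0$, the function $(\epsilon+2g\int_0^sw)^{1/2}$ dominates $w$ and has derivative at
most $g$. Letting $\epsilon\downarrow0$ gives $w(s)\le gs$.

Conversely, suppose $v:=\liminf_{s\downarrow0}w(s)/s$ is finite.
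By~\eqref{eq:evi}, the inequality $\frac12(p^2-q^2)\le p(p-q)$, and the triangle inequality,
\[
\frac1s\int_0^sF(\mu_u)\,du-F(\omega)\le\frac{W_2(\rho,\omega)^2-W_2(\mu_s,\omega)^2}{2s}
\le\frac{w(s)}{s}\,W_2(\rho,\omega).
\]
Since $F$ is lower semicontinuous, $F(\rho)-F(\omega)\le v\,W_2(\rho,\omega)$ whenever
$F(\omega)<\infty$. Hence $g\le v$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:eq} (Equilibrium and Duality Gap)}\label{app:eq}

\begin{proof}
Write $\Phi(\rho)=\nu^X\otimes\nu^Y$. By the definition of $\Phi$,
\begin{equation}\label{eq:gibbs}
\F_\tau(\mu,\rho^Y)=\tau\KL(\mu\,\|\,\nu^X)+c,\qquad
\F_\tau(\rho^X,\mu)=-\tau\KL(\mu\,\|\,\nu^Y)+c',
\end{equation}
where $c,c'$ do not depend on $\mu$. Thus $\DG(\rho)=c'-c$.
Evaluating $\F_\tau(\rho^X,\rho^Y)$ by both formulas gives $c'-c=\tau\KL(\rho\,\|\,\Phi(\rho))$.
(If a marginal has entropy $-\infty$, both sides of this identity are $+\infty$.)

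By~\eqref{eq:contr} and Banach's theorem, $S_1$ has a unique fixed point $\bar\nu$.
Each $S_s\bar\nu$ is also fixed by $S_1$, so $S_s\bar\nu=\bar\nu$.
Lemma~\ref{lem:speed} and (F1) give $\bar\nu=\Phi(\bar\nu)$.
So $\bar\nu$ is a product with $\DG(\bar\nu)=0$.
Applying~\eqref{eq:gibbs} at $\bar\nu$ gives
\[
\DG(\rho)\ge\big[\F_\tau(\rho^X,\bar\nu^Y)-\F_\tau(\bar\nu^X,\bar\nu^Y)\big]
+\big[\F_\tau(\bar\nu^X,\bar\nu^Y)-\F_\tau(\bar\nu^X,\rho^Y)\big]=\tau\KL(\rho\,\|\,\bar\nu),
\]
which also proves uniqueness.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mf} (Convergence of the Mean-Field Dynamics)}\label{app:mf}

\begin{proof}
By the semigroup property and~\eqref{eq:contr},
\[
W_2(S_s\bar\rho_t,\bar\rho_t)=W_2(S_tS_s\bar\rho_0,S_t\bar\rho_0)\le e^{-\alpha t}\,W_2(S_s\bar\rho_0,\bar\rho_0).
\]
Divide by $s$, let $s\downarrow0$, and apply Lemma~\ref{lem:speed} on both sides.
This is the first claim.
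The second follows from Lemma~\ref{lem:eq} and (F1), since $\bar\nu_t$ is $(\alpha/\tau)$-SLC.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lemmas for the Finite-Particle Analysis}

Throughout this section, $0<\eta\le\alpha/(8L^2)$, so $\eta L\le\frac18$.

\subsection{Proof of Lemma~\ref{lem:gauss} (One Gaussian Step)}\label{app:gauss}

\begin{proof}
Let $h=\tau\eta$. Write $\sqrt2\,\xi=\xi_1+\xi_2$, where $\xi_1,\xi_2$ are standard Gaussians,
independent of each other and of $(A,U)$. Put
\[
M:=A+\sqrt h\,\xi_1,\qquad\text{so that}\qquad A^+=M+\eta U+\sqrt h\,\xi_2.
\]
Given $(M,U)=(m,u)$, the law of $A^+$ is $Q_{m,u}:=\N(m+\eta u,hI)$.
We compare it with the posterior
\[
R_m(z)\propto\pi(z)\,e^{-|z-m|^2/(2h)}.
\]
Let $\pi_h:=\pi*\N(0,hI)$. By Bayes' rule, $\int R_m\,\pi_h(dm)=\pi$.
The density $R_m$ is $(1/h)$-SLC, and
\[
\nabla\log\frac{Q_{m,u}}{R_m}(z)=-\frac{z-m-\eta u}{h}-\frac{\bar b(z)}{\tau}+\frac{z-m}{h}
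=\frac{u-\bar b(z)}{\tau}.
\]
Apply (F1) to $R_m$ and average over $(M,U)$:
\begin{equation}\label{eq:post}
\frac1{2h}\,\E\big[W_2(Q_{M,U},R_M)^2\big]\le\E\big[\KL(Q_{M,U}\,\|\,R_M)\big]
\le\frac{h}{2\tau^2}\,r^2=\frac{\eta}{2\tau}\,r^2.
\end{equation}

(i) Compare the law of $(M,A^+)$ with $\pi_h(dm)R_m(dz)$, whose second marginal is $\pi$.
By data processing, the chain rule, and convexity (to condition also on $U$),
\[
\KL(A^+\,\|\,\pi)\le\KL(M\,\|\,\pi_h)+\E\big[\KL(Q_{M,U}\,\|\,R_M)\big].
\]
The first term is at most $\KL(A\,\|\,\pi)$ by data processing. The second is bounded
in~\eqref{eq:post}.

(ii) If $A\sim\pi$, then $M\sim\pi_h$. So $\pi=\E[R_M]$, while $\Law(A^+)=\E[Q_{M,U}]$.
Convexity of $W_2^2$ and~\eqref{eq:post} give
$W_2(A^+,\pi)^2\le2h\cdot\frac{\eta}{2\tau}r^2=\eta^2r^2$.
\end{proof}

\subsection{The Error at Equilibrium}

\begin{lemma}\label{lem:err}
Let $\bar\bZ\sim\pi$ and $\bar\bZ^+:=\bar\bZ+\eta\,b(\bar\bZ)+\sqrt{2\tau\eta}\,\xi$, where
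$\xi\sim\N(0,I)$ is independent of $\bar\bZ$. Then $\|b(\bar\bZ)-\bar b(\bar\bZ^+)\|\le L\Delta$.
\end{lemma}

\begin{proof}
Under $\pi$, the $2N$ vectors $X^i,Y^j$ are independent.
Given $X^i$, the $x^i$-block of $\bar b(\bar\bZ)-b(\bar\bZ)$ is the centered average of the $N$
i.i.d.\ vectors $\nabla_xV(X^i,Y^j)$.
Each has variance at most $L^2\Var(\bar\nu^Y)$, because $\nabla_xV(X^i,\cdot)$ is $L$-Lipschitz.
So the block has second moment at most $L^2\Var(\bar\nu^Y)/N$.
The $y^i$-blocks are handled in the same way, and summing gives
\[
\|b(\bar\bZ)-\bar b(\bar\bZ)\|\le L\sigma.
\]
Integration by parts gives
$\|\bar b(\bar\bZ)\|^2=-\tau\,\E[\nabla\cdot\bar b(\bar\bZ)]\le2\tau LdN$.
Hence, as $2\eta L\le1$,
\[
\|\bar\bZ^+-\bar\bZ\|\le\eta\big(L\sigma+\sqrt{2\tau LdN}\big)+2\sqrt{\tau\eta dN}
\le\eta L\sigma+3\sqrt{\tau\eta dN}.
\]
Since $\bar b$ is $L$-Lipschitz,
$\|b(\bar\bZ)-\bar b(\bar\bZ^+)\|\le L\sigma+L\|\bar\bZ^+-\bar\bZ\|\le L\Delta$.
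\end{proof}

\subsection{One-Step Recurrences}

\begin{lemma}\label{lem:step}
Let $q:=\sqrt{1-2\alpha\eta+\eta^2L^2}\le1$. For $0\le\ell<1/\eta$, let
$c_\ell:=\sqrt{\ell^2-2\alpha\ell+L^2}$. Then
\begin{align}
w_{k+1}&\le q\,w_k+\eta L\Delta,\label{eq:stepW}\\
K_{k+1}&\le(1-\ell\eta)\,K_k+\frac{\eta}{2\tau}\big((c_\ell+L)\,w_k+L\Delta\big)^2.\label{eq:stepK}
\end{align}
\end{lemma}

\begin{proof}
Let $(\bZ,\bar\bZ)$ be an optimal coupling of $\rho_k^\eta$ and $\pi$.
Apply one step of~\eqref{eq:alg} to both, with the same independent noise $\xi$, to get
$\bZ^+\sim\rho_{k+1}^\eta$ and $\bar\bZ^+$.
By~\eqref{eq:quad} with $(s,t)=(1,\eta)$, we have $\|\bZ^+-\bar\bZ^+\|\le q\,w_k$.
Lemma~\ref{lem:gauss}(ii) with $(A,U)=(\bar\bZ,b(\bar\bZ))$ and Lemma~\ref{lem:err} give
$W_2(\bar\bZ^+,\pi)\le\eta L\Delta$.
The triangle inequality proves~\eqref{eq:stepW}.

Next, choose
\[
A:=\bZ-\ell\eta\,(\bZ-\bar\bZ),\qquad U:=b(\bZ)+\ell\,(\bZ-\bar\bZ).
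\]
Then $A^+=\bZ^+$, and $\KL(A\,\|\,\pi)\le(1-\ell\eta)K_k$ by (F2). Moreover,
\[
U-\bar b(\bZ^+)=\big[\ell(\bZ-\bar\bZ)+b(\bZ)-b(\bar\bZ)\big]
+\big[b(\bar\bZ)-\bar b(\bar\bZ^+)\big]+\big[\bar b(\bar\bZ^+)-\bar b(\bZ^+)\big].
\]
The first bracket has $L^2$ norm at most $c_\ell w_k$, by~\eqref{eq:quad} with $(s,t)=(\ell,1)$.
The second has norm at most $L\Delta$, by Lemma~\ref{lem:err}.
The third has norm at most $Lq\,w_k\le Lw_k$.
Now~\eqref{eq:stepK} follows from Lemma~\ref{lem:gauss}(i).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs for the Finite-Particle Algorithm and Dynamics}

It remains to solve the scalar recurrences. Write $a:=\alpha\eta\le\frac18$.

\subsection{Proof of Theorem~\ref{thm:alg} (Convergence of the Algorithm)}\label{app:alg}

\begin{proof}
\textbf{(1) Wasserstein distance.}
Since $\eta^2L^2\le a/8$, we have $q^2\le1-\frac{15}8a\le(1-\frac32a)(1-\frac38a)$.
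Square~\eqref{eq:stepW}, and use $(x+y)^2\le\frac{x^2}{1-\theta}+\frac{y^2}{\theta}$ with
$\theta=\frac38a$:
\[
w_{k+1}^2\le\big(1-\tfrac32a\big)\,w_k^2+\tfrac83\,a\,\kappa^2\Delta^2.
\]
Iterating gives $w_k^2\le e^{-\frac32ak}w_0^2+\frac{16}9\kappa^2\Delta^2$, which
implies~\eqref{eq:W}.

\medskip\noindent
\textbf{(2) KL divergence.}
Take $\ell=2\alpha$ in~\eqref{eq:stepK}, so that $c_\ell=L$.
Using $(2x+y)^2\le6x^2+3y^2$, then~\eqref{eq:W} and $\kappa\ge1$,
\[
K_{k+1}\le(1-2a)\,K_k+\frac{\eta L^2}{\tau}\Big(3e^{-\frac32ak}\,w_0^2+\tfrac{15}2\,\kappa^2\Delta^2\Big).
\]
When we iterate, the last term contributes at most
$\frac1{2a}\cdot\frac{15\eta L^2\kappa^2}{2\tau}\Delta^2\le\frac{4L^4}{\alpha^3\tau}\Delta^2$.
The term $w_0^2$ is multiplied by at most $3\eta L^2/\tau$ times
\[
\sum_{j=0}^{k-1}e^{-2a(k-1-j)}e^{-\frac32aj}
=\frac{e^{-\frac32ak}-e^{-2ak}}{e^{-\frac32a}-e^{-2a}}
\le\frac{e^{-ak}/4}{3a/8}=\frac{2}{3a}\,e^{-ak}.
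\]
Here the numerator equals $e^{-ak}x(1-x)$ with $x=e^{-ak/2}$, and the denominator is at least
$\frac a2e^{-2a}\ge\frac38a$.
This contribution is therefore at most $e^{-ak}\frac{2L^2}{\alpha\tau}w_0^2$, which
proves~\eqref{eq:K}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dyn} (Convergence of the Particle Dynamics)}\label{app:dyn}

\begin{proof}
Fix $t>0$. Apply Theorem~\ref{thm:alg} with $\rho_0^\eta=\rho_0$ and $\eta=t/k$, and let
$k\to\infty$.
The algorithm is the Euler scheme for~\eqref{eq:dyn}, whose drift is Lipschitz by
Lemma~\ref{lem:lift}. So $W_2(\rho_k^\eta,\rho_t)\to0$.
Hence $w_k\to W_2(\rho_t,\pi)$ and $\KL(\rho_t\,\|\,\pi)\le\liminf K_k$.
Since $\Delta\to\sigma$, the bounds~\eqref{eq:W} and~\eqref{eq:K} become the two claims.
\end{proof}

\subsection{Proof of Corollary~\ref{cor} (Average Particle and Iteration Complexity)}\label{app:cor}

\begin{proof}
As $\pi$ is a product, the chain rule and convexity give
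$K_k\ge\sum_i\KL(z_k^i\,\|\,\bar\nu)\ge N\,\KL(\rho_k^{\rm avg}\,\|\,\bar\nu)$.

Take $\ell=2L$ in~\eqref{eq:stepK}, so that $c_\ell\le3L$.
Using $(4x+y)^2\le18x^2+9y^2$ and~\eqref{eq:W},
\[
K_{k+1}\le(1-2\eta L)\,K_k+\eta L\cdot e^{-ak}\,\frac{9L}{\tau}\,w_0^2
+2\eta L\cdot\frac{45L^3}{4\alpha^2\tau}\,\Delta^2.
\]
Since $1-\eta L\le e^{-a}$, the bound~\eqref{eq:K2} follows by induction on $k$.

For the product initialization, $K_0\le NC$, and $w_0^2\le\frac{2\tau}{\alpha}NC$ by (F1).
The log-Sobolev inequality for $\bar\nu$ implies the Poincar\'e inequality with constant
$\tau/\alpha$; applied to the $2d$ coordinates, it gives $\sigma^2\le2\tau d/\alpha$.
With $\Delta^2\le3\sigma^2+18\tau\eta dN$, we obtain
\[
\KL(\rho_k^{\rm avg}\,\|\,\bar\nu)\le19\,\kappa C\,e^{-\alpha\eta k}+\frac{68\,d\kappa^3}{N}
+203\,d\kappa^3\alpha\eta.
\]
The stated step size is at most $\alpha/(8L^2)$, and the stated parameters make each term at most
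$\varepsilon/3$.
\end{proof}

\end{document}
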